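\documentclass{amsart}
\usepackage{amssymb,amsbsy}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\eps{\varepsilon}
\def\GL{\mathrm{GL}}
\def\Mat{\mathrm{Mat}}
\def\C{\mathbf{C}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\kk{\mathbf{k}}
\def\ii{\mathrm{i}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\fJ{\mathfrak{J}}
\newcommand\bpi{{\boldsymbol{\pi}}}


\begin{document}

\title[Lattice extensions through a one-sided ideal]{Lattice extensions of Hecke algebras through a one-sided ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marin attached to a finite complex reflection group and a lattice of reflection subgroups an extension of the Hecke algebra, and showed that it is a direct sum of matrix algebras over Hecke algebras of normalizers. We give a short and self-contained proof of this structure theorem. It rests on the remark that the defining relations already generate the defining ideal as a left ideal. The same remark yields the rank of these algebras and a symmetrizing trace, with no use of the matrix decomposition.
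\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Fix a finite complex reflection group $W\subset\GL(V)$, with set of reflecting hyperplanes $\cA$, braid group $B$ and projection $\pi:B\to W$ (see \cite{BMR}). The pointwise stabilizer of $H\in\cA$ is cyclic, of order $m_H$ say, and $s_H$ denotes its generator of determinant $\exp(2\ii\pi/m_H)$. The \emph{braided reflections around $H$} are particular lifts of $s_H$ to $B$, and conjugation by $b\in B$ carries them to the braided reflections around $bH$. Here and below, $B$ acts through $\pi$. The letter $\sigma$ always stands for a braided reflection, and $H$ for its hyperplane.

Let $R=\Z[a_{H,i},a_{H,0}^{-1}]$, where the indeterminates $a_{H,i}$, $0\leq i<m_H$, depend only on $i$ and on the $W$-orbit of $H$. Let $\kk$ be a commutative $R$-algebra, and put
$$
f_H(T)=T^{m_H}-\sum_{i=0}^{m_H-1}a_{H,i}T^i .
$$
The Hecke algebra $\cH_{\kk}(W)$ is the quotient of $\kk B$ by the relations $f_H(\sigma)=0$.

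A reflection subgroup of $W$ is \emph{full} if it contains $s_H$ for each of its reflecting hyperplanes $H$. It is then determined by the set $x\subset\cA$ of these hyperplanes. We denote it by $W_x$, and we denote by $N_x$ its normalizer, which is the stabilizer of $x$ in $W$. An \emph{admissible lattice} is a $W$-stable collection $\cL$ of such sets $x$, containing $\emptyset$ and all the singletons, in which any two elements $x,y$ have a least upper bound $x\vee y$ for inclusion. The algebra $\kk\cL$ has a basis $(e_x)_{x\in\cL}$ with $e_xe_y=e_{x\vee y}$, and we write $e_H$ for $e_{\{H\}}$. Let $A=\kk B\ltimes\kk\cL$, so that $be_xb^{-1}=e_{bx}$. Marin's algebra \cite{YH2} is the quotient $\cC_{\kk}(W,\cL)=A/\fJ$, where $\fJ$ is the two-sided ideal generated by the elements
$$
\rho(\sigma)=f_H(\sigma)\,e_H+(\sigma^{m_H}-1)(1-e_H).
$$
(In \cite{YH2} this element is written $\sigma^{m_H}-1-Q_s(\sigma)e_H$.)

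For $x\in\cL$, set $\hat B_x=\pi^{-1}(N_x)$, $\Gamma_x=\pi^{-1}(W_x)\subset\hat B_x$, and
$$
r_x(\sigma)=\begin{cases} f_H(\sigma)&\text{if } H\in x,\\ \sigma^{m_H}-1&\text{if } H\notin x.\end{cases}
$$
In the first case $\pi(\sigma)\in W_x$, and in the second $\pi(\sigma^{m_H})=1$. Hence, for all $b\in B$,
\begin{equation}\label{eq:r}
r_x(\sigma)\in\kk\Gamma_x\subset\kk\hat B_x,\qquad b\,r_x(\sigma)\,b^{-1}=r_{bx}(b\sigma b^{-1}).
\end{equation}
The \emph{generalized Hecke algebra} $\kk\tilde\cH_x$ of \cite[\S 2.3.1]{YH2} is the quotient of $\kk\hat B_x$ by the two-sided ideal generated by the $r_x(\sigma)$. Our purpose is to give a simpler proof of the main result of \cite{YH2}, which reads as follows. We choose an element $x_*$ in each orbit $X\in\cL/W$.

\begin{theorem}\label{theo:structure}
For every admissible lattice $\cL$ and every commutative $R$-algebra $\kk$, the $\kk$-algebra $\cC_{\kk}(W,\cL)$ is isomorphic to
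$$
\bigoplus_{X\in\cL/W}\Mat_X(\kk\tilde\cH_{x_*}).
$$
\end{theorem}

For the symmetric group and the lattice of all its reflection subgroups, one gets the algebra of braids and ties of Aicardi and Juyumaya \cite{AJ}. In that case the decomposition is due to Espinoza and Ryom-Hansen \cite{ERH}, who obtain it from a cellular basis. The algebras $\kk\tilde\cH_x$ are studied further in \cite{GHM,GM}. In full generality, the only proof of theorem \ref{theo:structure} that we know is Marin's. It starts from an explicit form of the Mackey--Wigner isomorphism, taken from \cite{CM} and extended to infinite groups, which turns $A$ into a sum of matrix algebras. It then computes the matrices of the $\rho(\sigma)$, passes to the ideal generated by their entries, and identifies that ideal.

We do without these four steps. Lemma \ref{lem:ideal} says that the $\rho(\sigma)$ generate $\fJ$ as a left ideal. One can then read off the algebras $\kk\tilde\cH_x$ as corners of the quotient, and theorem \ref{theo:structure} becomes the Peirce decomposition. The complete proof occupies sections \ref{sect:idem} to \ref{sect:proof} and quotes no other result.

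The same lemma shortens the proofs of the two other theorems of \cite{YH2}. Let $K$ be the fraction field of $R$, and $\bar K$ an algebraic closure.

\begin{theorem}\label{theo:free}
As a $\kk$-module, $\cC_{\kk}(W,\cL)$ is isomorphic to $\bigoplus_{x\in\cL}\cH_{\kk}(W_x)^{[W:W_x]}$, and it is free of rank $|W|\,|\cL|$. It is a semisimple algebra if $\kk$ is a field extension of $K$, and
$$
\cC_{\bar K}(W,\cL)\simeq\bar KW\ltimes\bar K\cL\simeq\bigoplus_{X\in\cL/W}\Mat_X(\bar KN_{x_*}).
$$
\end{theorem}

In \cite{YH2}, freeness is stated as being equivalent to the BMR freeness conjecture for the groups $W_x$. That conjecture has since become a theorem, and we use it as such. The ring $R_u\supset R$ of the next statement is obtained by splitting the polynomials $f_H$ (see section \ref{sect:reminder}).

\begin{theorem}\label{theo:sym}
Suppose that each $W_x$, $x\in\cL$, satisfies the trace conjecture of Brou\'e, Malle and Michel, as is the case when $W$ is a Coxeter group. Then $\cC_{\kk}(W,\cL)$ is a symmetric algebra for every commutative $R_u$-algebra $\kk$.
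\end{theorem}

Here the trace is defined directly on $\cC_{\kk}(W,\cL)$, and the homotopy constructed in \cite[\S 2.2]{YH2} is replaced by the fact that the full twist is central in $B$. According to the recent preprint \cite{CCPP}, the hypothesis of theorem \ref{theo:sym} always holds. Our proofs do not depend on this.

The three theorems are Marin's, and the tools are classical. The idempotents of section \ref{sect:idem} go back to Solomon \cite{SOLOMON} and are also used in \cite{YH1,YH2}. Matrix decompositions arising from permuted idempotents are familiar from Clifford theory. They occur for Yokonuma--Hecke algebras in the work of Lusztig \cite[\S 34]{LUSZTIG} and of Jacon and Poulain d'Andecy \cite{JPA}, and for inverse semigroups in that of Steinberg \cite{STEINBERG}. That a conjugation-stable subset of a group algebra generates the same ideal on one side as on two is standard, and serves in \cite[\S 2.3.1]{YH2} to study $\kk\tilde\cH_x$. What we add is the observation that this principle applies to $\fJ$ itself, and that applying it first removes most of the remaining work.

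\section{Structure}

From now on we abbreviate $\cC_{\kk}(W,\cL)$ to $\cC$.

\subsection{Orthogonal idempotents}\label{sect:idem}

Send $e_y\in\kk\cL$ to the characteristic function of $\{x\in\cL\mid x\supset y\}$. This linear map to the algebra of functions $\cL\to\kk$ is $W$-equivariant. It is multiplicative by the definition of $\vee$, and bijective because its matrix is unitriangular. Let $\eps_x\in\kk\cL$ correspond to the characteristic function of $\{x\}$. The $\eps_x$ are orthogonal idempotents with sum $1$, and the $b\eps_x$, for $b\in B$ and $x\in\cL$, form a basis of $A$. We have $b\eps_xb^{-1}=\eps_{bx}$, and therefore
\begin{equation}\label{eq:peirce}
\eps_y\,(b\eps_x)\,\eps_z=\delta_{y,bx}\,\delta_{z,x}\,b\eps_x .
\end{equation}
Finally, $e_H\eps_x$ equals $\eps_x$ if $H\in x$ and $0$ otherwise, so that $\rho(\sigma)\eps_x=r_x(\sigma)\eps_x$.

\subsection{The defining ideal}

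\begin{lemma}\label{lem:ideal}
The ideal $\fJ$ is spanned over $\kk$ by the elements $b\,r_x(\sigma)\,\eps_x$, where $b\in B$, $x\in\cL$ and $\sigma$ is a braided reflection.
\end{lemma}

\begin{proof}
Their span lies in $\fJ$ and contains $\rho(\sigma)=\sum_xr_x(\sigma)\eps_x$, so it suffices to see that it is a two-sided ideal. By \eqref{eq:r}, these elements are permuted by $B$ under conjugation as well as under left multiplication, hence also under right multiplication. Since $r_x(\sigma)$ is a combination of elements fixing $x$, \eqref{eq:peirce} gives
\begin{equation}\label{eq:homog}
\eps_y\,\bigl(b\,r_x(\sigma)\eps_x\bigr)\,\eps_z=\delta_{y,bx}\,\delta_{z,x}\,b\,r_x(\sigma)\eps_x .
\end{equation}
The span is thus stable on both sides under $B$ and under the $\eps_y$, which generate $A$.
\end{proof}

\subsection{Proof of the structure theorem}\label{sect:proof}

By \eqref{eq:peirce}, the map $h\mapsto h\eps_x$ is an algebra isomorphism $\kk\hat B_x\to\eps_xA\eps_x$. By the lemma and \eqref{eq:homog}, the two-sided ideal $\eps_x\fJ\eps_x$ of $\eps_xA\eps_x$ is spanned by the $b\,r_x(\sigma)\eps_x$ with $b\in\hat B_x$. It is therefore the ideal generated by the $r_x(\sigma)\eps_x$, and
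$$
\eps_x\cC\eps_x=\eps_xA\eps_x/\eps_x\fJ\eps_x\simeq\kk\tilde\cH_x .
$$

Now $\cC=\bigoplus_{y,z}\eps_y\cC\eps_z$, and by \eqref{eq:peirce} a summand is zero unless $y$ and $z$ lie in the same orbit $X$. For each orbit $X$ and each $y\in X$, pick $b_y\in B$ with $b_yx_*=y$. Denoting the elementary matrices by $E_{y,z}$, define
$$
\bigoplus_{X\in\cL/W}\Mat_X(\eps_{x_*}\cC\eps_{x_*})\longrightarrow\cC,\qquad cE_{y,z}\longmapsto b_y\,c\,b_z^{-1}.
$$
Since $b_y\eps_{x_*}=\eps_yb_y$ and the $b_y$ are invertible, the $(y,z)$ entry is mapped bijectively onto $\eps_y\cC\eps_z$. So the map is bijective. It is multiplicative, because the product $(b_ycb_z^{-1})(b_{y'}c'b_{z'}^{-1})$ equals $b_ycc'b_{z'}^{-1}$ if $z=y'$, and lies in $\cC\eps_z\eps_{y'}\cC=0$ otherwise. This proves theorem \ref{theo:structure}. \qed

\subsection{Braid groups of reflection subgroups}

The two other theorems involve the Hecke algebras of the groups $W_x$, and for them we need a standard comparison of braid groups (see \cite[\S 2.2]{YH2} or \cite[\S 2]{GHM}). We include its proof.

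Let $U_x=V\setminus\bigcup_{H\in x}H$ and $U=U_{\cA}$, and take all fundamental groups at one base point $v\in U$. Then $B=\pi_1(U/W)$ and $\Gamma_x=\pi_1(U/W_x)$, while the braid group of $W_x$ is $B(W_x)=\pi_1(U_x/W_x)$. (The fixed subspace of $W_x$ is a contractible direct factor of $U_x$ and plays no role.) The inclusion $U\subset U_x$ induces a morphism $p_x:\Gamma_x\to B(W_x)$.

We shall use the following fact \cite[Appendix 1]{BMR}: if $D$ is a hypersurface in a smooth connected complex variety $Y$, then $\pi_1(Y\setminus D)\to\pi_1(Y)$ is onto, and its kernel is generated by the meridians around the components of $D$. We also recall from \cite[\S 2]{BMR} that the braided reflections around $H$ form a single conjugacy class under the pure braid group, and that their $m_H$-th powers are the meridians around $H$.

Let $I_x$ be the left ideal of $\kk\Gamma_x$ generated by the $r_x(\sigma)$. By \eqref{eq:r} it is two-sided.

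\begin{lemma}\label{lem:top}
The morphism $p_x$ is onto, and its kernel is generated by the $\sigma^{m_H}$ with $H\notin x$. It induces an isomorphism $\kk\Gamma_x/I_x\simeq\cH_{\kk}(W_x)$.
\end{lemma}

\begin{proof}
The morphism $p_x$ commutes with the projections of both groups onto $W_x$. On the kernels of these projections it is the map $\pi_1(U)\to\pi_1(U_x)$. The first assertion thus follows from the fact above, applied to $Y=U_x$.

If $H\in x$, then $s_H$ and $m_H$ are the same for $W_x$ as for $W$, because $W_x$ is full. A path in $U$ which defines a braided reflection of $W$ around $H$ therefore defines one of $W_x$. All those of $W_x$ arise in this way, since $\pi_1(U)\to\pi_1(U_x)$ is onto. So dividing $\kk\Gamma_x$ by the $r_x(\sigma)$ with $H\notin x$ gives $\kk B(W_x)$, and the other $r_x(\sigma)$ become the Hecke relations of $W_x$.
\end{proof}

\subsection{Freeness and semisimplicity}

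Choose a set $T_x\ni1$ of representatives of $B/\Gamma_x\simeq W/W_x$. We have $A=\bigoplus_x\bigoplus_{b\in T_x}b\,(\kk\Gamma_x)\,\eps_x$, and lemma \ref{lem:ideal} says that $\fJ=\bigoplus_x\bigoplus_{b\in T_x}b\,I_x\,\eps_x$. Taking the quotient term by term and using lemma \ref{lem:top}, we obtain the following.

\begin{proposition}\label{prop:decomp}
There is a direct sum decomposition
$$
\cC=\bigoplus_{x\in\cL}\ \bigoplus_{b\in T_x}b\,\cH_{\kk}(W_x)\,\eps_x ,
$$
in which each map $h\mapsto bh\eps_x$ is injective on $\cH_{\kk}(W_x)$.
\end{proposition}

The corner $\eps_x\cC\eps_x$ consists of the terms indexed by $x$ and $b\in T_x\cap\hat B_x$. In particular $\kk\tilde\cH_x$ is a free right $\cH_{\kk}(W_x)$-module of rank $[N_x:W_x]$.

\begin{proof}[Proof of theorem \ref{theo:free}]
The first assertion is the proposition. The BMR freeness theorem states that the generic Hecke algebra of a finite complex reflection group $G$ is free of rank $|G|$ over its ring of parameters. (The last cases are in \cite{TSUCHIOKA}, and \cite[\S 2.2]{CCPP} lists the other contributions.) So $\cH_{\kk}(W_x)$ is free of rank $|W_x|$, and $\cC$ is free of rank $\sum_x[W:W_x]\,|W_x|=|W|\,|\cL|$.

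Let $\varphi:R\to\Q$ send each $a_{H,0}$ to $1$ and the other $a_{H,i}$ to $0$. Under $\varphi$, both $\rho(\sigma)$ and $r_x(\sigma)$ become $\sigma^{m_H}-1$, and the $\sigma^{m_H}$ generate $\ker\pi$ by lemma \ref{lem:top} for $x=\emptyset$. Hence theorem \ref{theo:structure} gives
$$
\cC_R(W,\cL)\otimes_\varphi\Q\simeq\Q W\ltimes\Q\cL\simeq\bigoplus_{X\in\cL/W}\Mat_X(\Q N_{x_*}),
$$
and this algebra is semisimple by Maschke's theorem. We conclude with Tits' deformation theorem \cite[\S 68A]{CR}: if an $R$-algebra $E$ is free of finite rank and $E\otimes_\varphi\Q$ is semisimple, then $E\otimes_R\bar K$ and $E\otimes_\varphi\bar\Q$ are products of matrix algebras of the same sizes. This yields the isomorphisms over $\bar K$. It also shows that $\cC_K(W,\cL)$ is separable, hence semisimple over every field extension of $K$.
\end{proof}

\section{Traces}

\subsection{Canonical traces}\label{sect:reminder}

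Let $G\subset\GL(V)$ be a finite complex reflection group. Put $R_u(G)=\Z[u_{H,j}^{\pm1}]$, with one indeterminate for each $G$-orbit of reflecting hyperplanes $H$ and each $1\leq j\leq m_H$. Let $\cH_u(G)$ be the Hecke algebra of $G$ over this ring, with $f_H(T)=\prod_j(T-u_{H,j})$. We write $R_u=R_u(W)$. The \emph{full twist} $\bpi_G\in B(G)$ is the class of the loop $\theta\mapsto\exp(2\ii\pi\theta)v$, $0\leq\theta\leq1$. It is central in $B(G)$, being an orbit of a circle action on the space of which $B(G)$ is the fundamental group.

A \emph{canonical trace} is a linear form $t:\cH_u(G)\to R_u(G)$ with the following properties.
\begin{enumerate}
\item It is symmetrizing: the bilinear form $(h,h')\mapsto t(hh')$ is symmetric and has an invertible Gram matrix.
\item Under $u_{H,j}\mapsto\exp(2\ii\pi j/m_H)$, it becomes the coefficient of $1$ on $\C G$.
\item For all $g\in B(G)$ we have $\overline{t(g^{-1})}\,t(\bpi_G)=t(g\bpi_G)$, where the bar inverts every $u_{H,j}$.
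\end{enumerate}
The trace conjecture for $G$ asserts that such a form exists. It is shown in \cite[2.1 and 2.2]{BMM} that there is at most one, and that there is one if $G$ is a Coxeter group. Note that the reflection subgroups of a finite Coxeter group are again Coxeter groups.

\subsection{Invariance under conjugation}

We now place ourselves under the hypotheses of theorem \ref{theo:sym}. The canonical trace of $W_x$ specializes along $R_u(W_x)\to R_u\to\kk$ to a symmetrizing form $t_x$ on $\cH_{\kk}(W_x)=\kk\Gamma_x/I_x$.

\begin{lemma}\label{lem:inv}
For $b\in B$, $x\in\cL$ and $g\in\Gamma_x$, we have $t_{bx}(bgb^{-1})=t_x(g)$.
\end{lemma}

\begin{proof}
By lemma \ref{lem:top}, conjugation by $b$ induces an isomorphism $B(W_x)\to B(W_{bx})$. It lifts an isomorphism $W_x\to W_{bx}$, and it sends braided reflections around $H$ to braided reflections around $bH$. It also sends full twist to full twist, because these are $p_x(\bpi_W)$ and $p_{bx}(\bpi_W)$, and $\bpi_W$ is central in $B$. Together with the renaming $u_{H,j}\mapsto u_{bH,j}$, it thus defines a ring isomorphism $\cH_u(W_x)\to\cH_u(W_{bx})$ which respects all the data occurring in (1)--(3). By uniqueness, this isomorphism carries one canonical trace to the other. The claim follows, since $u_{H,j}$ and $u_{bH,j}$ have the same image in $\kk$.
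\end{proof}

\subsection{The symmetrizing form}

\begin{proof}[Proof of theorem \ref{theo:sym}]
Using proposition \ref{prop:decomp}, let $\tau:\cC\to\kk$ be given by $t_x$ on each summand $\cH_{\kk}(W_x)\eps_x$, and by $0$ on the summands with $b\neq1$. Thus, for $g\in B$,
$$
\tau(g\eps_x)=\begin{cases}t_x(g)&\text{if }g\in\Gamma_x,\\0&\text{otherwise.}\end{cases}
$$
The elements $a\in\cC$ such that $\tau(ac)=\tau(ca)$ for all $c\in\cC$ form a subalgebra. It contains the image of $B$, as $\tau$ is invariant under conjugation by lemma \ref{lem:inv}. It contains the $\eps_y$ by \eqref{eq:peirce}, as $\tau(g\eps_x)=0$ when $gx\neq x$. So $\tau$ is a trace.

Let $(h_{x,i})_i$ and $(h^\vee_{x,i})_i$ be dual bases of $\cH_{\kk}(W_x)$ with respect to $t_x$. The elements $b\,h_{x,i}\eps_x$, with $x\in\cL$ and $b\in T_x$, form a basis of $\cC$. For $y\in\cL$ and $b'\in T_y$ we have
$$
\tau\bigl((h^\vee_{y,j}\eps_y\,b'^{-1})\,(b\,h_{x,i}\eps_x)\bigr)=\delta_{x,y}\,\delta_{b,b'}\,\delta_{i,j}.
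$$
Indeed, the product lies in $\eps_y\cC\eps_x$, on which the trace $\tau$ vanishes if $y\neq x$. If $y=x$ and $b'\neq b$, it is a combination of elements $g\eps_x$ with $g\in\Gamma_xb'^{-1}b\,\Gamma_x$, and no such $g$ belongs to $\Gamma_x$. In the remaining case its trace is $t_x(h^\vee_{x,j}h_{x,i})=\delta_{i,j}$. The Gram matrix of $\tau$ therefore has a left inverse, and so it is invertible.
\end{proof}

In \cite{CCPP} the trace conjecture is formulated with a form which is already defined and symmetrizing over the ring generated by the $a_{H,i}$ and the $a_{H,0}^{-1}$. Given such forms, lemma \ref{lem:inv} holds over the subring $R$ of $R_u$, and the proof above applies to every commutative $R$-algebra $\kk$.

\section{Examples}

\subsection{The two extreme orbits}

Every admissible lattice contains $\emptyset$, and also $\cA$, which is the join of the singletons. Both are fixed by $W$, and we have $\kk\tilde\cH_{\emptyset}=\kk W$ and $\kk\tilde\cH_{\cA}=\cH_{\kk}(W)$. In particular the central idempotent $\eps_{\cA}=e_{\cA}$ cuts out the Hecke algebra of $W$ as a direct factor of $\cC$. This is the split extension of \cite[proposition 1.1]{YH2}.

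\subsection{Braids and ties}

Let $W=\mathfrak S_n$, and let $\cL$ consist of all its reflection subgroups. They correspond to the set partitions of $\{1,\dots,n\}$, so $\cC$ is free of rank $n!$ times the $n$-th Bell number. For $n=3$ there are three orbits, of sizes $1$, $3$ and $1$, and $N_x=W_x$ on the middle one. Theorem \ref{theo:structure} then gives
$$
\cC\simeq\kk\mathfrak S_3\oplus\Mat_3\bigl(\cH_{\kk}(\mathfrak S_2)\bigr)\oplus\cH_{\kk}(\mathfrak S_3),
$$
of rank $6+18+6=3!\times5$.

\end{document}
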